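\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{problem*}{Problem}

\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\calD{{\mathcal D}}
\newcommand\calF{{\mathcal F}}
\newcommand\calM{{\mathcal M}}
\newcommand\calU{{\mathcal U}}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\End{End}

\begin{document}

\title[Rank completions of locally finite dimensional algebras]{Rank completions of regular locally finite dimensional algebras}
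\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ultramatricial algebras over a field $K$ have only one simple non-artinian rank completion, von Neumann's continuous factor $\calM_K$. This uniqueness is shown to fail for regular locally finite dimensional algebras. Over any field of characteristic zero there are continuum many simple algebras of this kind, all with $K_0\cong\QQ$, whose completions are pairwise non-isomorphic continuous factors. None of the algebras embeds in $\calM_K$, or in any rank completion of a locally finite dimensional semisimple algebra, and none of their completions has the analogue of property $\Gamma$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A \emph{pseudo-rank function} on a (von Neumann) regular ring $R$ is a map $\rk:R\to[0,1]$ which is additive on orthogonal idempotents and satisfies $\rk(1)=1$ and $\rk(ab)\le\rk(a),\rk(b)$. It is a \emph{rank function} if it vanishes only at $0$. The completion $\overline R$ of $R$ in the pseudo-metric $\rk(a-b)$ is a \emph{rank completion} of $R$. A \emph{continuous factor} is a simple, regular, right and left self-injective ring which is not artinian. The basic example is the completion $\calM_\Delta$ of $\varinjlim M_{2^n}(\Delta)$, where $\Delta$ is a division ring. The \emph{Uniqueness Problem} for a class of algebras over a field $K$ asks whether $\calM_K$ is the only continuous factor among their rank completions. We answer it, in characteristic zero, for the regular locally finite dimensional algebras of countable dimension.

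An algebra is called \emph{locally finite dimensional}, \emph{locally finite dimensional semisimple}, or \emph{locally matricial} when its finite subsets lie in subalgebras which are, respectively, finite dimensional, finite dimensional and semisimple, or finite products of full matrix algebras over $K$. Locally matricial algebras of countable dimension are \emph{ultramatricial}. Von Neumann proved uniqueness for unital direct limits of full matrix algebras \cite{Hal}, and Ara and Claramunt proved it for all ultramatricial algebras \cite[Theorem 2.2]{AC}; see \cite{Jia} for further results of this type. Ara and Claramunt also asked whether $\calM_K$ has characterizations like those which Connes \cite{Con} found for the hyperfinite $\mathrm{II}_1$ factor. In the same spirit, Elek conjectured, for finite $K$, that every amenable regular algebra of countable dimension with a rank function embeds in $\calM_K$ \cite[Section 1]{Ele}.

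The first test for any such statement is a regular locally finite dimensional algebra. It is amenable for the strongest possible reason, since its finite dimensional subalgebras are exactly invariant F\o lner subspaces. It also resembles a locally semisimple algebra in several ways. It is locally unit-regular \cite[Proposition 5.5]{Goo}, and by a theorem of Chekanu it is locally finite dimensional semisimple if its index of nilpotence is bounded (see \cite[Theorem 4.8]{Goo}). Over a perfect field, Goodearl showed that forming extensions never leads out of the locally finite dimensional semisimple algebras \cite[Theorem B]{Goo}. Examples of May, recalled in \cite[Section 5]{Goo}, show that the two classes do differ. Our results show that the difference survives completion, where errors of small rank are forgiven.

\begin{theoremA*}
{\rm[Theorems \ref{props} and \ref{many}]}
Let $K$ be a field of characteristic zero. There is a family of $2^{\aleph_0}$ simple, unit-regular, locally finite dimensional $K$-algebras $R$ of countable dimension, each with a unique rank function and with $(K_0(R),[R])\cong(\QQ,1)$, whose rank completions are pairwise non-isomorphic continuous factors.
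\end{theoremA*}

\begin{theoremB*}
{\rm[Theorems \ref{noembed} and \ref{many}]}
The family can be chosen so that none of its members has a nonzero ring homomorphism into a rank completion of a locally finite dimensional semisimple algebra, over any field. In particular, none of them embeds in $\calM_K$.
\end{theoremB*}

Thus the characteristic zero version of Elek's embedding conjecture is false, even for simple locally finite dimensional algebras. The completions also fail the rank analogue of Murray and von Neumann's property $\Gamma$ \cite{MvN}.

\begin{theoremC*}
{\rm[Theorem \ref{gap}]}
Each algebra $R$ in the family contains elements $x_1,\dots,x_r$ such that
$$
\sum_{i=1}^r\rk(ex_i-x_ie)\ \ge\ \rk(e)\bigl(1-\rk(e)\bigr)-\tfrac18
$$
for all idempotents $e\in\overline R$. Consequently, $\overline R\not\cong\calM_\Delta$ for every division ring $\Delta$.
\end{theoremC*}

The algebras are direct limits of matrix algebras over free algebras. Each connecting map is a block triangular deformation of a generic matrix representation. Such a map has finite dimensional image, and it makes prescribed elements regular. The main task is to choose the maps so that the finitely many generators of the first stage control all later stages, with summable errors.

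Several ideas are borrowed. Lubotzky and Zelmanov \cite{LZ} used property (T) to expand subspaces, and Elek \cite{Ele} showed that wild Kronecker algebras have non-hyperfinite families of modules. We need expansion in the presence of arbitrary multiplicities, and obtain it by a scaling argument of the kind used by Kempf and Ness \cite{KN} and Gurvits \cite{Gur}. The recursion resembles the zig-zag construction of expander graphs \cite{RVW}. Playing rigidity against separability is a familiar method for $\mathrm{II}_1$ factors \cite{Oza}. The scaling argument uses inner products, and we prove nothing in positive characteristic.

\subsection{Conventions}
Rings and algebras have identities, but a homomorphism is required to preserve them only when it is called unital. We write \emph{f.d.} for finite dimensional and \emph{f.d.ss.} for finite dimensional semisimple. Unadorned tensor products are over $\QQ$. Fix a countable algebraically closed subfield $\Omega\subset\CC$ of infinite transcendence degree. Every countable field of characteristic zero embeds in $\Omega$.

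A \emph{module} over a $\QQ$-algebra $F$ means a left $(\CC\otimes F)$-module which is f.d.\ over $\CC$, and its subspaces are complex subspaces. Square matrices $f,g$ over a ring are \emph{equivalent} if $g=ufv$ with $u,v$ invertible. A \emph{standard idempotent} is a diagonal matrix of zeros and ones. The usual rank of a linear map is written $\rank$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ranks}\label{sec.ranks}

A rank completion $\overline R$ of a regular ring $R$ is regular and right and left self-injective. It is simple when the pseudo-rank function is extremal, and so in particular when it is unique \cite[Theorems 19.6, 19.7, 19.14]{vnrr}. Every idempotent of $\overline R$ is a limit of idempotents of $R$, by \cite[Lemma 19.3]{vnrr}. A continuous factor has a unique rank function, which takes every value in $[0,1]$, and any two of its idempotents are comparable, so that idempotents of equal rank are equivalent (see \cite[Section 2]{AC}).

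Given positive integers $k_1,k_2,\dots$ and a nonprincipal ultrafilter $\omega$, the formula $\rk((a_j))=\lim_\omega\rank(a_j)/k_j$ defines a pseudo-rank function on $\prod_jM_{k_j}(\CC)$. The quotient $\calU$ by the ideal of elements of rank zero is a \emph{rank ultraproduct}. Like any metric ultraproduct, it is complete. We call a ring with a rank function \emph{approximable} if it has a rank preserving embedding in a rank ultraproduct. Completions of approximable rings are approximable. For instance, $\calM_\Omega$ is approximable.

We also need Goodearl's lifting lemma.

\begin{lemma}\label{lift}
\cite[Lemma 3.2]{Goo}
If $J$ is an ideal of a regular algebra $S$, then every f.d.\ subalgebra of $S/J$ is the isomorphic image of a subalgebra of $S$ under the quotient map. The subalgebras need not contain $1$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion of subspaces}

All vector spaces in this section are complex and f.d. For subspaces $U,V$ of a vector space and a real number $k$, write
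$$
U\subseteq_kV\quad\Longleftrightarrow\quad\dim U/(U\cap V)\le k .
$$
Note that $U\subseteq_kV\subseteq_mW$ implies $U\subseteq_{k+m}W$. We start with two lemmas on spaces of linear maps, the first of which is due to Flanders \cite{Fla}.

\begin{lemma}\label{flanders}
Let $g$ have maximal rank in a linear space $\mathcal L$ of maps $A\to B$. Then $h(\ker g)\subseteq\im g$ for all $h\in\mathcal L$.
\end{lemma}

\begin{proof}
Suppose $u\in\ker g$ and $hu\notin\im g$, and let $u_1,\dots,u_k$ be a basis for a complement of $\ker g$. The vectors $hu$ and $(g+\lambda h)u_i$ are linearly independent for $\lambda=0$, hence for all small $\lambda$. For small $\lambda\ne0$ they lie in the image of $g+\lambda h$, contradicting maximality.
\end{proof}

\begin{lemma}\label{grid}
Let $g_1,\dots,g_s:A\to B$ be linear maps, and let $k$ be the maximal rank in their span. Then the average of $\rank\sum_j\lambda_jg_j$ over $\lambda\in\{1,\dots,2s\}^s$ is at least $k/2$.
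\end{lemma}

\begin{proof}
Consider first a pencil $g+\lambda h$, of maximal rank $m$ as $\lambda$ varies. It has an $m\times m$ minor which is a nonzero polynomial of degree at most $m$, and this polynomial vanishes at $\lambda_0$ to order at least $m-\rank(g+\lambda_0h)$. Hence the average of $\rank(g+\lambda h)$ over $\lambda\in\{1,\dots,2s\}$ is at least $(1-\frac1{2s})m$.

Now start from a combination of the $g_j$ of rank $k$, and replace its coefficients one at a time by independent random elements of $\{1,\dots,2s\}$. Each replacement multiplies the expected rank by at least $1-\frac1{2s}$, and $(1-\frac1{2s})^s\ge\frac12$.
\end{proof}

For positive integers $\ell$ and $d$, view $M_{\ell d}(\CC)$ as an $\ell\times\ell$ array of $d\times d$ blocks, and let $\calD=\calD_{\ell,d}\cong M_d(\CC)^\ell$ be the block diagonal subalgebra. Give $M_{\ell d}(\CC)$ the inner product $\tr(ZW^*)$, and let $E$ be the orthogonal projection onto the commutant of $\calD$. A tuple $X_1,\dots,X_p\in\calD$ is \emph{$\varepsilon$-mixing} if the operator
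$$
\Theta(Z):=\sum_{a=1}^pX_aZX_a^*
$$
satisfies $\|\Theta-E\|<\varepsilon$ in the operator norm. This is an open condition on the tuple.

\begin{lemma}\label{mixing}
Given $\ell$ and $\varepsilon>0$, there is an integer $p$ with the following property. Every positive integer $c$ has a multiple $d$ for which $\calD_{\ell,d}$ contains an $\varepsilon$-mixing $p$-tuple of real matrices.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $SL_3(\ZZ)$ containing $1$. By property (T), there is $\gamma<1$ such that $\||\Sigma|^{-1}\sum_{g\in\Sigma}\pi(g)\|\le\gamma$ for all unitary representations $\pi$ without nonzero invariant vectors (see \cite{BHV}). Choose $m$ with $\gamma^m<\varepsilon$, and set $p:=\ell|\Sigma|^m$.

Given $c$, take a prime $q\equiv-1\pmod c$ and set $d:=q^2+q$. The group acts doubly transitively on the projective plane over $\mathbb F_q$, so the real functions of sum zero on this plane afford an absolutely irreducible orthogonal representation $\pi$ of dimension $d$. The invariants for conjugation by $\pi$ on $M_d(\CC)$ are the scalars. Hence the average of the conjugations by $\pi(w)$, over all words $w$ of length $m$ in $\Sigma$, is within $\gamma^m$ of the orthogonal projection onto the scalars. For each such $w$ and each $t\le\ell$, take the matrix with $|\Sigma|^{-m/2}\pi(w)$ in the $t$-th diagonal block and zeros elsewhere. For this $p$-tuple, $\Theta$ and $E$ both kill the off-diagonal blocks, and they differ by at most $\gamma^m$ on each diagonal block.
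\end{proof}

The point of the next result is that it holds uniformly in $P$.

\begin{proposition}\label{round}
Let $X_1,\dots,X_p\in\calD_{\ell,d}$ be $\varepsilon$-mixing, let $P$ be a vector space, and set $M:=P^{\ell d}$. If $U,V$ are subspaces of $M$ with $X_aU\subseteq V$ for all $a$, then there is a $\calD$-submodule $Y$ of $M$ such that
$$
U\subseteq_kY\subseteq_kV,\qquad\text{where } k=\varepsilon\dim M .
$$
\end{proposition}

\begin{proof}
Each $g\in\calD$ induces a map $\bar g:U\to M/V$. Choose $g$ so that $\rho:=\rank\bar g$ is maximal, and set $Y:=\calD\cdot\ker\bar g$. By Lemma \ref{flanders}, $\ker\bar g\subseteq Y\subseteq V+gU$, whence $U\subseteq_\rho Y\subseteq_\rho V$. It remains to show that $\rho\le\varepsilon\dim M$, and we may assume that $\rho>0$.

Fix an inner product on $P$. Extend $\Theta$ and $E$ to $\End M=M_{\ell d}(\CC)\otimes_\CC\End P$ by the identity on the second factor. Then $E$ is the orthogonal projection onto the commutant $\calD'$ of $\calD$ in $\End M$, and still $\|\Theta-E\|<\varepsilon$.

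Consider the compact set of all pairs of isometric embeddings $\iota,\kappa:\CC^\rho\to M$ such that $\kappa^*X_a\iota=0$ for all $a$. The function $|\det(\kappa^*g\iota)|$ is not identically zero on this set, as we see by choosing $\iota$ and $\kappa$ with suitable images in $U$ and $V^\perp$. Fix a pair at which it is maximal.

Let $Z\in\calD'$ be Hermitian, and set $h:=\exp(\xi Z)$ for real $\xi$. Since $h$ commutes with $\calD$, the pair
$$
\iota_\xi:=h\iota\,(\iota^*h^2\iota)^{-1/2},\qquad
\kappa_\xi:=h^{-1}\kappa\,(\kappa^*h^{-2}\kappa)^{-1/2}
$$
lies in our set, and
$$
|\det(\kappa_\xi^*g\iota_\xi)|^2=\frac{|\det(\kappa^*g\iota)|^2}{\det(\iota^*h^2\iota)\det(\kappa^*h^{-2}\kappa)}\,.
$$
The denominator is therefore minimal at $\xi=0$. Differentiating gives $\tr(\iota\iota^*Z)=\tr(\kappa\kappa^*Z)$. As $\calD'$ is spanned by its Hermitian elements, it follows that $E(\iota\iota^*)=E(\kappa\kappa^*)=:H$. This operator is Hermitian, and $\tr H=\rho$ because $1\in\calD'$.

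The equations $\kappa^*X_a\iota=0$ give $\tr(\Theta(\iota\iota^*)\kappa\kappa^*)=0$. Both $\iota\iota^*$ and $\kappa\kappa^*$ have Hilbert--Schmidt norm $\sqrt\rho$, so
$$
\tr H^2=\tr\bigl(E(\iota\iota^*)\kappa\kappa^*\bigr)=\tr\bigl((E-\Theta)(\iota\iota^*)\,\kappa\kappa^*\bigr)\le\varepsilon\rho .
$$
Finally, $\rho^2=(\tr H)^2\le\dim M\cdot\tr H^2\le\varepsilon\rho\dim M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regular locally f.d.\ algebras}

In this section we build the algebras. Let $F=\QQ\langle x_1,\dots,x_r\rangle$, with $r\ge2$, and $G=\QQ\langle w_1,\dots,w_s\rangle$ be free algebras. Homomorphisms are extended to larger fields of scalars, and entrywise to matrices, without change of notation. The first lemma is a standard fact about noncommutative rank.

\begin{lemma}\label{inner}
For each square matrix $f$ over $\Omega\otimes F$, there are integers $\rho(f)\ge0$ and $d(f)\ge1$ with the following properties.

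{\rm(a)} $\rank f(X)\le d\rho(f)$ for all $d$ and all $X\in M_d(\QQ)^r$.

{\rm(b)} If $d(f)$ divides $d$, then equality holds in {\rm(a)} outside the zero set of some nonzero rational polynomial on $M_d(\QQ)^r$.
\end{lemma}

\begin{proof}
By Amitsur's theorem, the $\Omega$-algebra generated by $r$ generic $d\times d$ matrices lies in a division subring of the $d\times d$ matrices over the field generated by their entries (see \cite[Section 3.2]{Row}). So the rank of $f$ at generic matrices is $d\rho_d$ for an integer $\rho_d$, which is at most the size of $f$. This rank bounds $\rank f(X)$, and it is attained wherever a certain minor is nonzero. On expanding that minor in a $\QQ$-basis of $\Omega$, we see that it is attained outside the zero set of a nonzero rational polynomial. Let $\rho(f)$ be the largest of the $\rho_d$, and choose $d(f)$ with $\rho_{d(f)}=\rho(f)$. Direct sums show that $\rho_d=\rho(f)$ for all multiples $d$ of $d(f)$.
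\end{proof}

We say that $X\in M_d(\QQ)^r$ is \emph{generic for $f$} if $\rank f(X)=d\rho(f)$.

\begin{lemma}\label{regularize}
Let $\varphi:F\to M_{\ell d}(G)$ be a unital homomorphism such that each $\varphi(x_i)$ is block upper triangular, with diagonal blocks $X_i^{(1)},\dots,X_i^{(\ell)}\in M_d(\QQ)$. Let $f$ be a square matrix over $K\otimes F$, where $K$ is a subfield of $\Omega$. If each tuple $X^{(t)}$ is generic for $f$, then $\varphi(f)$ is equivalent over $K\otimes G$ to a standard idempotent.
\end{lemma}

\begin{proof}
After a permutation of the indices, $\varphi(f)$ is block upper triangular with diagonal blocks $f(X^{(t)})$. Multiply on both sides by invertible block diagonal matrices over $K$, so as to turn each of these blocks into a standard idempotent of rank $d\rho(f)$. Collecting the indices that carry a $1$, we find that $\varphi(f)$ is equivalent to a matrix
$$
\begin{bmatrix}I+Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{bmatrix},
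$$
where $I$ has size $\ell d\rho(f)$ and $Y_{11}$ is strictly upper triangular. Since $I+Y_{11}$ is invertible, $\varphi(f)$ is equivalent to $\left[\begin{smallmatrix}I&0\\0&Y\end{smallmatrix}\right]$ for some matrix $Y$ over $K\otimes G$.

Substitute rational $m\times m$ matrices for the $w_j$. Then $\varphi(f)$ becomes the value of $f$ at a point of $M_{\ell dm}(\QQ)^r$, so its rank is at most $\ell dm\rho(f)$. The block $I$ already accounts for this rank, and hence $Y$ vanishes under every such substitution. A nonzero element of $K\otimes G$ acts nontrivially on the quotient of $K\otimes G$ by all sufficiently long words, where the $w_j$ act by rational matrices. Therefore $Y=0$.
\end{proof}

A \emph{link} in an $F$-module $M$ is a pair $(U,V)$ of subspaces with $x_iU\subseteq V$ for $i=1,\dots,r$. Links in modules over other free algebras are defined in the same way, using their free generators. Given a unital homomorphism $\varphi:F\to M_{\ell d}(G)$ and a $G$-module $P$, write $\varphi^*P$ for the resulting $F$-module $P^{\ell d}=\bigoplus_{t=1}^\ell P^d$.

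In the next proposition, it is essential that $r$ depends only on $\ell$.

\begin{proposition}\label{step}
For each $\ell\ge2$ there is an integer $r(\ell)\ge2$ with the following property. Let $F$ be free on $r(\ell)$ generators and $G$ on any finite number $s\ge1$ of generators. Let $\calF$ be a finite set of square matrices over $\Omega\otimes F$, and $c$ a positive integer. Then there are a multiple $d$ of $c$ and a unital homomorphism $\varphi:F\to M_{\ell d}(G)$ such that:

{\rm(a)} $\varphi(F)$ is f.d.

{\rm(b)} If $f\in\calF$ has entries in $K\otimes F$, for a subfield $K\subseteq\Omega$, then $\varphi(f)$ is equivalent over $K\otimes G$ to a standard idempotent.

{\rm(c)} For each $G$-module $P$ and each link $(U,V)$ in $\varphi^*P$, there are subspaces $A_t,B_t\subseteq P$, for $1\le t\le\ell$, such that $(A_u,B_t)$ is a link in $P$ whenever $t<u$, and
$$
U\subseteq_{d\dim P}\ \bigoplus_{t=1}^\ell A_t^d\,,\qquad\quad
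\bigoplus_{t=1}^\ell B_t^d\ \subseteq_{d\dim P}V .
$$
\end{proposition}

\begin{proof}
Set $\varepsilon:=1/(2\ell^3)$, take $p$ from Lemma \ref{mixing}, and set $r(\ell):=p+p^2$. Label the generators of $F$ as $x_a$ and $x_{ab}$, for $1\le a,b\le p$.

Choose $d$ divisible by $c$, by $(2s)^s$, and by $d(f)$ for all $f\in\calF$, such that $\calD=\calD_{\ell,d}$ contains a real $\varepsilon$-mixing $p$-tuple. The rational points at which a nonzero polynomial does not vanish are dense among the real points. By Lemma \ref{inner}, there are therefore rational matrices $X_a,C_{ab}\in\calD$ such that $X_1,\dots,X_p$ is $\varepsilon$-mixing and, for each $t$, the tuple of $t$-th diagonal blocks of all the $X_a$ and $C_{ab}$ is generic for every $f\in\calF$.

Let $y_0\in M_d(G)$ be a diagonal matrix whose diagonal lists the elements $\sum_j\lambda_jw_j$, for $\lambda\in\{1,\dots,2s\}^s$, equally often. Let $y\in M_{\ell d}(G)$ have $y_0$ in each block $(t,u)$ with $t<u$, and zeros elsewhere. Define
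$$
\varphi(x_a):=X_a,\qquad\varphi(x_{ab}):=C_{ab}+X_ayX_b .
$$
Every element of $\varphi(F)$ is block upper triangular, with entries of degree at most $u-t$ in block $(t,u)$. This proves (a), and (b) follows from Lemma \ref{regularize}.

To prove (c), set $M:=\varphi^*P$ and $k:=\varepsilon\dim M$.

{\bf Step 1:} \emph{Removing the $C_{ab}$.}
Since $X_aU\subseteq V$, Proposition \ref{round} gives a $\calD$-submodule $Y$ with $U\subseteq_kY\subseteq_kV$. Set $U_1:=U\cap Y$ and $V_1:=V+Y$, so that $U\subseteq_kU_1$ and $V_1\subseteq_kV$. Both $C_{ab}$ and $\varphi(x_{ab})$ map $U_1$ into $V_1$. Hence
$$
X_ayX_bU_1\subseteq V_1\qquad\forall\;a,b .
$$

{\bf Step 2:} \emph{Passing to $\calD$-submodules.}
Set
$$
U^+:=\sum_bX_bU_1,\qquad V^-:=\{v\in M\mid X_av\in V_1\text{ for all }a\},
$$
so that $yU^+\subseteq V^-$. Proposition \ref{round}, applied to $(U_1,U^+)$ and to $(V^-,V_1)$, gives $\calD$-submodules $Y_0,Y_1$ with
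$$
U_1\subseteq_kY_0\subseteq_kU^+,\qquad V^-\subseteq_kY_1\subseteq_kV_1 .
$$
Thus $U\subseteq_{2k}Y_0$ and $Y_1\subseteq_{2k}V$. The map $\bar y:Y_0\to M/Y_1$ induced by $y$ sends $Y_0\cap U^+$ into $(V^-+Y_1)/Y_1$, and so $\rank\bar y\le2k$.

{\bf Step 3:} \emph{Recovering the generators of $G$.}
Being $\calD$-submodules, $Y_0$ and $Y_1$ have the form $\bigoplus_t(A_t^0)^d$ and $\bigoplus_t(B_t^0)^d$ for subspaces $A_t^0,B_t^0\subseteq P$. Fix $t<u$, and let $k_{tu}$ be the maximal rank of a map $A_u^0\to P/B_t^0$ induced by a linear combination of the $w_j$. By Lemma \ref{grid}, the $(t,u)$ block of $\bar y$ has rank at least $dk_{tu}/2$. Hence $k_{tu}\le4k/d$. By Lemma \ref{flanders}, there is a link $(A_{tu},B_{tu})$ in $P$ such that $A_{tu}\subseteq A_u^0$ and $B_t^0\subseteq B_{tu}$, each with codimension $k_{tu}$. Set
$$
A_u:=A_u^0\cap\bigcap_{t<u}A_{tu},\qquad B_t:=B_t^0+\sum_{u>t}B_{tu}.
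$$
Then $(A_u,B_t)$ is a link whenever $t<u$. This last adjustment changes the dimensions of $Y_0$ and $Y_1$ by at most $d\sum_{t<u}k_{tu}\le2\ell(\ell-1)k$ each. The total error on each side is thus at most
$$
2k+2\ell(\ell-1)k\le2\ell^2k=d\dim P .\qedhere
$$
\end{proof}

\begin{construction}\label{constr}
For $n\ge1$, set $\ell_n:=2^{n+6}$. Let $F_n$ be the free $\QQ$-algebra on $r(\ell_n)$ generators, and let $G_n$ be obtained from $F_{n+1}$ by adjoining one more free generator $z$. We recursively choose integers $d_n$ and unital homomorphisms
$$
\varphi_n:F_n\longrightarrow M_{\ell_nd_n}(G_n).
$$
Write $N_1:=1$, $N_{n+1}:=N_n\ell_nd_n$, and $\Lambda_n:=M_{N_n}(F_n)$. For $b\in\{0,1\}$, applying $\varphi_n$ and then substituting $z=b$ gives a homomorphism $\varphi_n^b:\Lambda_n\to\Lambda_{n+1}$.

At stage $n$, the integer $N_n$ is known. Fix an enumeration of the countable ring $\Omega\otimes\Lambda_n$. For each $j\le n$, take the first $n$ elements of $\Omega\otimes\Lambda_j$, and form their images in $\Omega\otimes\Lambda_n$ under all compositions $\varphi_{n-1}^{b_{n-1}}\cdots\varphi_j^{b_j}$. These images make up a finite set $\calF_n$. Choose $d_n$ and $\varphi_n$ by Proposition \ref{step}, with $\ell=\ell_n$, $\calF=\calF_n$, and $c=n$.

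For each sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of zeros and ones, and each field $K$ of characteristic zero, define
$$
R_\alpha:=\varinjlim\,(\Lambda_n,\varphi_n^{\alpha_n}),\qquad R_\alpha(K):=K\otimes R_\alpha .
$$
From now on, $r:=r(\ell_1)$, and $x_1,\dots,x_r$ denote the generators of $F_1=\Lambda_1$ as well as their images in $R_\alpha$.
\end{construction}

\begin{theorem}\label{props}
Each $R=R_\alpha(K)$ is a simple, unit-regular, locally f.d.\ $K$-algebra of countable dimension. It has a unique pseudo-rank function, which is a rank function, and $(K_0(R),[R])\cong(\QQ,1)$ as ordered groups with order-unit. Its completion is a continuous factor, which is approximable if $K\subseteq\CC$.
\end{theorem}

\begin{proof}
By Proposition \ref{step}(a), the image of $\Lambda_n$ in $\Lambda_{n+1}$ is f.d. So $R$ is locally f.d.\ and has countable dimension.

Any $a\in R$ is represented by an element of $K'\otimes\Lambda_j$, for some $j$ and some finitely generated subfield $K'\subseteq K$. Identify $K'$ with a subfield of $\Omega$. For large $n$, the image of this representative in $\Omega\otimes\Lambda_n$ lies in $\calF_n$. Proposition \ref{step}(b) now shows that
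\begin{equation}\label{uev}
a=uev,
\end{equation}
where $u,v$ are units of $R$ and $e$ is a standard idempotent in some $M_{N_m}(\QQ)$. Hence $av^{-1}u^{-1}a=a$, and $R$ is unit-regular. If $a\ne0$, then $e$ generates the unit ideal of $M_{N_m}(\QQ)$, so $R$ is simple.

Let $\ev_n:K\otimes\Lambda_n\to M_{N_n}(K)$ send all generators of $F_n$ to $1$. If $a_n\in K\otimes\Lambda_n$ are compatible representatives of $a$, then \eqref{uev} shows that $\rank\ev_n(a_n)/N_n=\rank(e)/N_m$ for all large $n$. We may therefore define
\begin{equation}\label{rkdef}
\rk(a):=\rank\ev_n(a_n)/N_n\qquad(n\gg0),
\end{equation}
and this is a rank function on $R$. By \eqref{uev} again, every pseudo-rank function takes the value $\rank(e)/N_m$ at $a$, which proves uniqueness.

Finitely generated projective modules over a regular ring are direct sums of principal right ideals \cite[Proposition 2.6]{vnrr}. By \eqref{uev}, the class of any such module in $K_0(R)$ is, for all large $n$, a nonnegative multiple of the class of the matrix unit $e_{11}\in M_{N_n}(\QQ)$. The state induced by $\rk$ sends the latter class to $1/N_n$. Since $n$ divides $N_{n+1}$, this state is an isomorphism of ordered groups onto $\QQ$.

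The completion is simple, regular and self-injective by Section \ref{sec.ranks}, and it is not artinian because it has nonzero idempotents of arbitrarily small rank. If $K\subseteq\CC$, then \eqref{rkdef} shows that $a\mapsto(\ev_n(a_n))_n$ is a rank preserving embedding of $R$ in a rank ultraproduct.
\end{proof}

For an $F_{n+1}$-module $P$ and $b\in\{0,1\}$, let $P[b]$ denote the $G_n$-module obtained by letting $z$ act as $b$, and set $\Phi_n^bP:=\varphi_n^*(P[b])$. Every $\Lambda_{n+1}$-module has the form $P^{N_{n+1}}$ for an $F_{n+1}$-module $P$. Its restriction to $F_1$, along the system defining $R_\alpha$, is
\begin{equation}\label{restr}
\Phi_1^{\alpha_1}\Phi_2^{\alpha_2}\cdots\Phi_n^{\alpha_n}P .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embeddings in rank completions}

We now prove Theorems A and B. The key fact is that for $\alpha\ne\beta$, the images of $x_1,\dots,x_r$ under representations of $R_\alpha$ and of $R_\beta$ stay a definite distance apart, however late the two sequences first differ.

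Let $M,M'$ be modules over a free algebra, and let $\pr:M\oplus M'\to M$ be the projection. For subspaces $U,V\subseteq M\oplus M'$, set
$$
v(U,V):=\dim\pr(U)-\dim(V\cap M).
$$
If $U\subseteq_kU_1$ and $V_1\subseteq_kV$, then $v(U,V)\le v(U_1,V_1)+2k$. Define $\sigma(M,M')$ to be the least $\sigma\ge0$ such that $v(U,V)\le\sigma\dim(M\oplus M')$ for all links $(U,V)$ in $M\oplus M'$.

\begin{lemma}\label{sigma}
If $\varphi$ is as in Proposition {\rm\ref{step}}, then
$$
\sigma(\varphi^*P,\varphi^*P')\le\sigma(P,P')+3/\ell
$$
for all $G$-modules $P,P'$.
\end{lemma}

\begin{proof}
Set $m:=\dim(P\oplus P')$. Given a link $(U,V)$ in $\varphi^*(P\oplus P')$, choose $A_t,B_t\subseteq P\oplus P'$ by Proposition \ref{step}(c). Then
\begin{align*}
v(U,V)&\le2dm+d\sum_{t=1}^\ell\bigl(\dim\pr(A_t)-\dim(B_t\cap P)\bigr)\\
&\le3dm+d\sum_{t=1}^{\ell-1}v(A_{t+1},B_t)\ \le\ \bigl(3/\ell+\sigma(P,P')\bigr)\ell dm,
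\end{align*}
because each $(A_{t+1},B_t)$ is a link.
\end{proof}

\begin{proposition}\label{apart}
Let $\alpha\ne\beta$, and let $\psi:R_\alpha\to\calU$ and $\psi':R_\beta\to\calU$ be ring homomorphisms into a rank ultraproduct. Set $x_0:=1$. Then
$$
\delta:=\max_{0\le i\le r}\rk\bigl(\psi(x_i)-\psi'(x_i)\bigr)\ \ge\ \frac{\max\{\rk\psi(1),\rk\psi'(1)\}}{2r+2}\,.
$$
\end{proposition}

\begin{proof}
Let $n$ be the first index with $\alpha_n\ne\beta_n$. By symmetry, we may assume that $\alpha_n=1$ and $\beta_n=0$.

Consider any $F_{n+1}$-modules $P,P'$. On $P[1]\oplus P'[0]$, the generator $z$ acts as $\pr$. Every link $(U,V)$ in this module thus has $\pr(U)\subseteq V\cap P$, and so $\sigma(P[1],P'[0])=0$. Moreover, a link over $G_j$ is in particular a link over $F_{j+1}$. Repeated use of Lemma \ref{sigma} therefore shows that the modules $M:=\Phi_1^{\alpha_1}\cdots\Phi_n^{\alpha_n}P$ and $M':=\Phi_1^{\beta_1}\cdots\Phi_n^{\beta_n}P'$ satisfy
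$$
\sigma(M,M')\le\sum_{j=1}^n3/\ell_j<\tfrac14 .
$$
Given a linear map $T:M\to M'$, let $V$ be its graph, and let $U$ be the graph of its restriction to $\bigcap_{i=1}^r\ker(Tx_i-x_iT)$. Then $(U,V)$ is a link, and $V\cap M=\ker T$. Consequently,
\begin{equation}\label{Tineq}
\rank T-\sum_{i=1}^r\rank(Tx_i-x_iT)\le v(U,V)\le\tfrac14(\dim M+\dim M').
\end{equation}

Now $\calU$ is a quotient of a regular $\QQ$-algebra $\prod_jM_{k_j}(\CC)$, and the images of $\Lambda_{n+1}$ in $R_\alpha$ and $R_\beta$ are f.d.\ over $\QQ$. By Lemma \ref{lift}, the maps $\Lambda_{n+1}\to\calU$ induced by $\psi$ and $\psi'$ lift to sequences of homomorphisms $\psi_j,\psi'_j:\Lambda_{n+1}\to M_{k_j}(\CC)$. By \eqref{restr}, the $F_1$-modules $M:=\psi_j(1)\CC^{k_j}$ and $M':=\psi'_j(1)\CC^{k_j}$ have the form just considered. Apply \eqref{Tineq} to $T:=\psi'_j(1)|_M$. Here $Tx_i-x_iT$ is the restriction to $M$ of $\psi'_j(1)\bigl(\psi_j(x_i)-\psi'_j(x_i)\bigr)$. Writing $e:=\psi(1)$ and $e':=\psi'(1)$, dividing by $k_j$, and passing to the limit, we obtain
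$$
\rk(e'e)-r\delta\le\tfrac14(\rk e+\rk e').
$$
Set $\mu:=\max\{\rk e,\rk e'\}$. Since $e-e'e=(e-e')e$ and $e'-e'e=e'(e'-e)$, we have $\rk(e'e)\ge\mu-\delta$. Hence $\mu-(r+1)\delta\le\mu/2$, as required.
\end{proof}

\begin{theorem}\label{countable}
Let $Q$ be an approximable ring which has a countable dense subset. Then there are only countably many $\alpha$ for which a nonzero ring homomorphism $R_\alpha\to Q$ exists.
\end{theorem}

\begin{proof}
Otherwise, there are $\eta>0$ and uncountably many $\alpha$ with homomorphisms $\psi_\alpha:R_\alpha\to Q$ such that $\rk\psi_\alpha(1)\ge\eta$. By Proposition \ref{apart}, the points $(\psi_\alpha(x_0),\dots,\psi_\alpha(x_r))$ of $Q^{r+1}$ have pairwise distances at least $\eta/(2r+2)$ in the maximum metric. This is impossible in a metric space with a countable dense subset.
\end{proof}

Theorem \ref{countable} applies to $\calM_\Omega$ and to each $\overline{R_\alpha(\Omega)}$, since these are approximable completions of countable rings. The next lemma reduces other base fields to $\Omega$.

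\begin{lemma}\label{scalars}
Let $K$ be a field of characteristic zero. Every countable subring of $\overline{R_\alpha(K)}$ embeds in $\overline{R_\alpha(\Omega)}$, and every countable subring of $\calM_K$ embeds in $\calM_\Omega$.
\end{lemma}

\begin{proof}
Write each element of the subring as the limit of a sequence in $R_\alpha(K)$. All these sequences lie in $R_\alpha(K')$ for one countable subfield $K'\subseteq K$. Choose an embedding $K'\to\Omega$. The maps from $R_\alpha(K')$ to $R_\alpha(K)$ and to $R_\alpha(\Omega)$ preserve ranks, by uniqueness of the rank function. So the subring lies in a copy of $\overline{R_\alpha(K')}$, which embeds in $\overline{R_\alpha(\Omega)}$. The proof for $\calM_K$ is the same.
\end{proof}

\begin{theorem}\label{noembed}
For all $\alpha$ outside a countable set, the following holds. If $K$ is a field of characteristic zero, and $\overline S$ is a rank completion of a locally f.d.ss.\ algebra $S$ over any field $L$, then every ring homomorphism $R_\alpha(K)\to\overline S$ is zero.
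\end{theorem}

\begin{proof}
By Theorem \ref{countable}, we may assume that $R_\alpha$ has no nonzero homomorphism to $\calM_\Omega$. Suppose that $\psi:R_\alpha(K)\to\overline S$ is nonzero. Then $\psi$ embeds the countable simple $\QQ$-algebra $R_\alpha$ in $\overline S$, and $L$ has characteristic zero. There is a chain $S_1\subseteq S_2\subseteq\cdots$ of unital f.d.ss.\ subalgebras of $S$ such that $\psi(R_\alpha)$ lies in the closure of $\bigcup_jS_j$.

Let $L'$ be an algebraic closure of $L$. The algebras $S'_j:=L'\otimes_LS_j$ are matricial. The given pseudo-rank function restricts on $S_j$ to a convex combination of the rank functions of its simple factors, and each of these extends to $S'_j$. The sets of extensions to the $S'_j$ are thus nonempty and compact, and they form an inverse system. Hence the pseudo-rank function extends to $\bigcup_jS'_j$.

In $\calM_{L'}$ there are orthogonal idempotents with any prescribed ranks of sum $1$, and idempotents of equal rank are equivalent. It follows that each $S'_j$ has a unital rank preserving $L'$-algebra homomorphism to $\calM_{L'}$, and that any two such homomorphisms are conjugate by a unit. After successive conjugations, we obtain a rank preserving homomorphism $\bigcup_jS'_j\to\calM_{L'}$. It induces an embedding of the closure of $\bigcup_jS_j$, and so $R_\alpha$ embeds in $\calM_{L'}$. By Lemma \ref{scalars}, $R_\alpha$ embeds in $\calM_\Omega$, a contradiction.
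\end{proof}

\begin{theorem}\label{many}
Let $K$ be a field of characteristic zero. For each $\alpha$, there are only countably many $\beta$ such that $R_\beta(K)$ embeds as a ring in $\overline{R_\alpha(K)}$. There is a set of $2^{\aleph_0}$ sequences $\alpha$, all satisfying the conclusion of Theorem {\rm\ref{noembed}}, for which the rings $\overline{R_\alpha(K)}$ are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
If $R_\beta(K)$ embeds in $\overline{R_\alpha(K)}$, then $R_\beta$ embeds in $\overline{R_\alpha(\Omega)}$ by Lemma \ref{scalars}. The first statement thus follows from Theorem \ref{countable}. In particular, isomorphism of completions partitions the sequences into countable classes. Discard the countable exceptional set of Theorem \ref{noembed}, and choose one sequence from each of the $2^{\aleph_0}$ classes that remain.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost central idempotents}

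Theorem C follows from a linear version of Harris's inequality for increasing events \cite{Har}, proved by the same induction on coordinates.

For a subspace $U$ of a nonzero module $M$ over a free algebra, write $|U|:=\dim U/\dim M$. Define $\tau(M)$ to be the least $\tau\ge0$ such that
$$
|V\cap V'|\ge|U|\,|U'|-\tau
$$
for all links $(U,V)$ and $(U',V')$ in $M$.

\begin{lemma}\label{tau}
If $\varphi$ is as in Proposition {\rm\ref{step}}, then $\tau(\varphi^*P)\le\tau(P)+6/\ell$ for all nonzero $G$-modules $P$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{step}(c) to links $(U,V)$ and $(U',V')$ in $\varphi^*P$, obtaining subspaces $A_t,B_t$ and $A'_t,B'_t$ of $P$. In normalized dimension, each error in that statement is $1/\ell$. Set
$$
a_t:=\Bigl|\sum_{u>t}A_u\Bigr|,\qquad a'_t:=\Bigl|\sum_{u>t}A'_u\Bigr|\qquad(1\le t\le\ell),
$$
and let $a,a'$ be the averages of these two sequences. Since $a_t\ge|A_{t+1}|$ for $t<\ell$, we have $a\ge|U|-2/\ell$, and likewise $a'\ge|U'|-2/\ell$. Thus $aa'\ge|U|\,|U'|-4/\ell$.

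The pairs $(\sum_{u>t}A_u,B_t)$ and $(\sum_{u>t}A'_u,B'_t)$ are links, so $|B_t\cap B'_t|\ge a_ta'_t-\tau(P)$. Both sequences $(a_t)$ and $(a'_t)$ are non-increasing, and so Chebyshev's sum inequality gives $\frac1\ell\sum_ta_ta'_t\ge aa'$. Therefore
$$
|V\cap V'|\ge\frac1\ell\sum_{t=1}^\ell|B_t\cap B'_t|-\frac2\ell\ \ge\ |U|\,|U'|-\tau(P)-\frac6\ell\,.\qedhere
$$
\end{proof}

\begin{theorem}\label{gap}
Let $R=R_\alpha(K)$, for any $\alpha$ and any field $K$ of characteristic zero. Then
\begin{equation}\label{gapineq}
\sum_{i=1}^r\rk(ex_i-x_ie)\ge\rk(e)\bigl(1-\rk(e)\bigr)-\tfrac18
\end{equation}
for all idempotents $e\in\overline R$. There is no division ring $\Delta$ with $\overline R\cong\calM_\Delta$.
\end{theorem}

\begin{proof}
By density, it suffices to prove \eqref{gapineq} for idempotents $e\in R$. Such an $e$ is defined over a finitely generated subfield of $K$, so we may assume that $K\subseteq\CC$.

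Let $P$ be the one dimensional $F_{n+1}$-module on which all generators act as $1$. For large $n$, the element $e$ is represented by an idempotent of $K\otimes\Lambda_{n+1}$, and by \eqref{rkdef} all ranks in \eqref{gapineq} may be computed on $M:=P^{N_{n+1}}$. Every link $(U,V)$ in $P$ has $U\subseteq V$, whence $\tau(P)=0$. A link over $G_j$ is a link over $F_{j+1}$, so \eqref{restr} and Lemma \ref{tau} yield
$$
\tau(M)\le\sum_{j=1}^n6/\ell_j<\tfrac18 .
$$

Set $U:=eM$ and $U':=(1-e)M$, together with
$$
W:=\sum_{i=1}^r(1-e)x_iU\subseteq U',\qquad W':=\sum_{i=1}^rex_iU'\subseteq U .
$$
Then $(U,U+W)$ and $(U',U'+W')$ are links, and $(U+W)\cap(U'+W')=W\oplus W'$. On $M$, the rank of $ex_i-x_ie$ is the sum of the ranks of $(1-e)x_ie$ and $ex_i(1-e)$. Hence
$$
\sum_{i=1}^r\rk(ex_i-x_ie)\ge|W\oplus W'|\ge|U|\,|U'|-\tfrac18,
$$
which is \eqref{gapineq}.

Any finite subset of $\calM_\Delta$ can be approximated arbitrarily well within some $M_{2^n}(\Delta)$, and this subring commutes with an idempotent of rank $\frac12$ in $M_{2^{n+1}}(\Delta)$. By \eqref{gapineq}, an idempotent of rank $\frac12$ in $\overline R$ has $\sum_i\rk(ex_i-x_ie)\ge\frac18$. Isomorphisms of continuous factors preserve ranks, so $\overline R\not\cong\calM_\Delta$.
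\end{proof}

The essential use of characteristic zero is in Proposition \ref{round}. The following case therefore remains open, and with it Elek's embedding conjecture for locally finite dimensional algebras over finite fields.

\begin{problem*}
Let $K$ be a finite field or its algebraic closure. Does every simple, regular, locally finite dimensional $K$-algebra of countable dimension embed in $\calM_K$?
\end{problem*}

%%%%%%%%%%%%%%%%%%%%%% References %%%%%%%%%%%%%%%%%%%%%%
\end{document}
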